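\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,amsmath,amsthm,mathtools,geometry,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\DeclareMathOperator{\IE}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\cI}{\mathcal{I}}
\numberwithin{equation}{section}

\title[Higher Order Concentration from One Lipschitz Function]{Higher Order Concentration from a Single Lipschitz Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

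\begin{document}

\begin{abstract}
We give a short proof of the theorem of G\"otze, Sambale and Sinulis on higher order concentration under a logarithmic Sobolev inequality for Gibbs sampler type dynamics. If the $d$-th order differences of a function are bounded, then the maximum over $k<d$ of the $(d-k)$-th root of the norm of its $k$-th order differences is Lipschitz in a one-sided sense. The theorem therefore follows from one application of first order concentration, without $L^p$ inequalities and without induction on the order. The argument improves the constant from $12e$ to $10$ and needs only a modified logarithmic Sobolev inequality.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns \emph{higher order concentration of measure}, that is, tail bounds for functions whose first differences may be large but whose differences of some order $d$ are bounded. F.~G\"otze, H.~Sambale and A.~Sinulis \cite{GSS19} established such bounds for functions of dependent random variables. We show that their main result, \cite[Theorem 1.5]{GSS19}, reduces to classical first order concentration by an elementary pointwise estimate.

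Let $\mu$ be a Borel probability measure on a product $S=S_1\times\dots\times S_n$ of Polish spaces, and let $\cI$ be a family of subsets of $\{1,\ldots,n\}$. For $I\in\cI$, the \emph{difference operators} $\fd_I f$ and $\fh_I f$ measure, in $L^2$ and in $L^\infty$ respectively, how much $f$ changes when the coordinates in $I$ are resampled given the others (see Definition \ref{def:diff}). We put $\fd f=(\fd_If)_{I\in\cI}$ and
\[
\fh^{(k)}f=\big(\fh_{I_1}\fh_{I_2}\cdots\fh_{I_k}f\big)_{I_1,\ldots,I_k\in\cI}.
\]
The Euclidean norm of such an array is denoted by $\abs{\cdot}$, and $\norm{\fh^{(k)}f}_p$ is the $L^p(\mu)$ norm of $\abs{\fh^{(k)}f}$. The measure $\mu$ satisfies the \emph{logarithmic Sobolev inequality} $\mathrm{LSI}_{(\fd,\cI)}(\sigma^2)$, where $\sigma>0$, if
\begin{equation}\label{eqn:LSI}
\Ent_\mu(u^2)\le 2\sigma^2\IE_\mu\abs{\fd u}^2\qquad\text{for all }u\in L^\infty(\mu).
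\end{equation}
Here $\Ent_\mu(v)=\IE_\mu v\log v-\IE_\mu v\log\IE_\mu v$. We describe the leading example first and then state the general theorem.

\subsection{Ising model}
Let $q^n$ be the probability measure on $\{-1,+1\}^n$ proportional to $\exp(\frac12\sum_{i,j}J_{ij}x_ix_j+\sum_ih_ix_i)$, where $J$ is symmetric with zero diagonal, and let $\cI$ consist of the singletons. In this case $\fh_if(x)=\abs{f(x)-f(T_ix)}/\sqrt2$, where $T_i$ flips the $i$-th spin. The following statement is \cite[Theorem 1.2]{GSS19}.

\begin{cor}\label{cor:Ising}
Suppose that $\max_i\sum_j\abs{J_{ij}}\le1-\alpha$ and $\max_i\abs{h_i}\le\widetilde\alpha$, where $\alpha>0$. If $\norm{\fh^{(k)}f}_2\le1$ for $1\le k<d$ and $\norm{\fh^{(d)}f}_\infty\le1$, then
\[
\IE_{q^n}\exp\big(c\,\abs{f-\IE_{q^n}f}^{2/d}\big)\le2
\]
with a constant $c=c(\alpha,\widetilde\alpha)>0$.
\end{cor}

\subsection{General results}
Our purpose is to prove the following theorem.

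\begin{thm}\label{thm:main}
Let $\mu$ satisfy $\mathrm{LSI}_{(\fd,\cI)}(\sigma^2)$, and let $d\in\mathbb N$. If $f\in L^\infty(\mu)$ is such that
\begin{equation}\label{eqn:cond}
\norm{\fh^{(k)}f}_2\le\sigma^{d-k}\quad(k=1,\ldots,d-1)\qquad\text{and}\qquad\norm{\fh^{(d)}f}_\infty\le1,
\end{equation}
then
\[
\IE_\mu\exp\Big(\frac{\abs{f-\IE_\mu f}^{2/d}}{10\,\sigma^2}\Big)\le2.
\]
\end{thm}

This contains \cite[Theorem 1.5]{GSS19}, which has $\min(1,\sigma^{d-k})$ in place of $\sigma^{d-k}$ and $12e$ in place of $10$.

The proof in \cite{GSS19} follows the method of S.\,G.~Bobkov, F.~G\"otze and H.~Sambale \cite{BGS19}; see also R.~Adamczak and P.~Wolff \cite{AW15}. It has three stages. First, \eqref{eqn:LSI} is upgraded to a family of $L^p$ Sobolev inequalities, in the manner of S.~Aida and D.~Stroock \cite{AS94}. These are then iterated $d$ times, and finally the resulting moment bounds are summed to an exponential moment. The later treatments of arbitrary order in \cite{GSS21,APS22} and in the survey \cite{Sam25} also iterate $L^p$ inequalities.

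We dispense with all three stages by treating the orders simultaneously. Put
\begin{equation}\label{eqn:F}
g_0=\abs{f-\IE_\mu f},\qquad g_k=\abs{\fh^{(k)}f}\quad(k\ge1),\qquad F=\max_{0\le k<d}\,g_k^{1/(d-k)}.
\end{equation}
Then $\abs{f-\IE_\mu f}^{2/d}\le F^2$, and the point is that \emph{$F$ is Lipschitz}, in a one-sided sense and with an absolute constant. The reason is that where the $k$-th term attains the maximum, its differences are controlled by the $(k+1)$-th term, which is no larger. What remains is Herbst's argument for the single function $F$.

\begin{rem*}
The first order estimate we use (Proposition \ref{prop:Herbst}) goes back to I.~Herbst and, in this form, to S.~Aida, T.~Masuda and I.~Shigekawa \cite{AMS94}; see also \cite{BG99}. The comparison \eqref{eqn:chain} of consecutive orders is a variant of \cite[Lemma 2.3]{GSS19}. Both are proved below. For $d=2$ it is known that moments can be avoided, by applying first order concentration to the gradient of $f$ and then transferring the bound to $f$ through an exponential inequality from \cite{BG99}; see \cite{GS16,SS21}.

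Reductions to first order have precedents in continuous settings. For Gaussian chaos, C.~Borell \cite{Bor84} and M.~Arcones and E.~Gin\'e \cite{AG93} apply isoperimetry to a set on which all derivatives are controlled. C.~Louart \cite{Lou24} derives multilevel bounds for smooth maps from the concentration of Lipschitz functions. Moreover, $F$ has the shape of the homogeneous norms of rough path theory, whose Gaussian tails were obtained from isoperimetry by P.~Friz and H.~Oberhauser \cite{FO10}. Our contribution is Lemma \ref{lem:Lipschitz}, which we have not found in the literature. It requires neither a Taylor expansion nor a metric on $S$.
\end{rem*}

By rescaling, the same proof gives multilevel tail bounds of the kind found in \cite{GSS19,GSS21}. We do not try to optimize their dependence on $d$.

\begin{cor}\label{cor:multilevel}
Let $\mu$ satisfy $\mathrm{LSI}_{(\fd,\cI)}(\sigma^2)$ and let $f\in L^\infty(\mu)$. Put $a_k=\norm{\fh^{(k)}f}_2$ for $1\le k<d$ and $a_d=\norm{\fh^{(d)}f}_\infty$. Then for all $t>0$, with the convention $t/0=\infty$,
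\[
\mu\big(\abs{f-\IE_\mu f}\ge t\big)\le2\exp\Big(-\frac1{2\sigma^2}\min_{1\le k\le d}\Big(\frac{t}{4^da_k}\Big)^{2/k}\Big).
\]
\end{cor}

\subsection{Outline}
Section \ref{sec:proof} contains the definitions and the complete proof of Theorem \ref{thm:main}, which relies on no cited result. In Section \ref{sec:appl} we deduce the two corollaries and consider random permutations.

\section{Higher order differences and a Lipschitz majorant}\label{sec:proof}

For $x\in S$ and $I\in\cI$ write $x=(\overline{x_I},x_I)$, where $x_I=(x_i)_{i\in I}$ and $\overline{x_I}=(x_i)_{i\notin I}$. Let $m_{\overline{x_I}}$ be a regular conditional distribution of $x_I$ given $\overline{x_I}$ under $\mu$. Elements of $L^\infty(\mu)$ are represented by bounded Borel functions. Besides the two operators of \cite{GSS19}, we use the usual one-sided gradient $\Gamma$.

\begin{definition}\label{def:diff}
For a bounded Borel function $u$ on $S$, let
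\begin{align*}
\fd_Iu(x)&=\Big(\frac12\int\big(u(x)-u(\overline{x_I},y_I)\big)^2\,dm_{\overline{x_I}}(y_I)\Big)^{1/2},\\
\fh_Iu(x)&=\frac1{\sqrt2}\,\norm[\big]{u(\overline{x_I},y_I)-u(\overline{x_I},z_I)}_{L^\infty(m_{\overline{x_I}}(dy_I)\otimes m_{\overline{x_I}}(dz_I))},\\
\Gamma u(x)&=\Big(\sum_{I\in\cI}\int\big(u(x)-u(\overline{x_I},y_I)\big)_+^2\,dm_{\overline{x_I}}(y_I)\Big)^{1/2}.
\end{align*}
\end{definition}

Draw $x$ from $\mu$ and then $y_I$ from $m_{\overline{x_I}}$. Given $\overline{x_I}$, the pair $(x_I,y_I)$ has law $m_{\overline{x_I}}\otimes m_{\overline{x_I}}$. Hence $u(x)-u(\overline{x_I},y_I)$ is almost surely at most $\sqrt2\,\fh_Iu(x)$ in absolute value, and its distribution is symmetric. This gives
\begin{equation}\label{eqn:basic}
\fd_Iu\le\fh_Iu\quad\mu\text{-a.e.}\qquad\text{and}\qquad\IE_\mu(\Gamma u)^2=\IE_\mu\abs{\fd u}^2.
\end{equation}
If $\varphi$ is differentiable, convex and nondecreasing on an interval containing the range of $u$, then $\varphi(a)-\varphi(b)\le\varphi'(a)(a-b)$ shows that
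\begin{equation}\label{eqn:convex}
\Gamma(\varphi(u))\le\varphi'(u)\,\Gamma u.
\end{equation}
By \eqref{eqn:basic} and \eqref{eqn:convex}, inequality \eqref{eqn:LSI} for the function $e^{u/2}$ implies the \emph{modified logarithmic Sobolev inequality}
\begin{equation}\label{eqn:mLSI}
\Ent_\mu(e^u)\le\frac{\sigma^2}2\IE_\mu\big[(\Gamma u)^2e^u\big]\qquad\text{for all }u\in L^\infty(\mu).
\end{equation}
This is our only use of \eqref{eqn:LSI}. Replacing $u$ by $\varepsilon u$ in \eqref{eqn:mLSI} and comparing the terms of order $\varepsilon^2$ as $\varepsilon\downarrow0$ gives, with \eqref{eqn:basic}, the Poincar\'e inequality
\begin{equation}\label{eqn:PI}
\Var_\mu(u)\le\sigma^2\IE_\mu(\Gamma u)^2\le\sigma^2\norm{\fh^{(1)}u}_2^2.
\end{equation}

The reduction to first order is the next lemma, which holds for every measure $\mu$.

\begin{lemma}\label{lem:Lipschitz}
If $f\in L^\infty(\mu)$ and $\norm{\fh^{(d)}f}_\infty\le1$, then the function $F$ in \eqref{eqn:F} satisfies $\Gamma F\le\sqrt2$ almost everywhere.
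\end{lemma}

\begin{proof}
Let $0\le k<d$, and let $u_\beta$ denote the entries of $\fh^{(k)}f$ (for $k=0$, the single entry $f-\IE_\mu f$). The entries of $\fh^{(k+1)}f$ are then the functions $\fh_Iu_\beta$. By the reverse triangle inequality and \eqref{eqn:basic},
\begin{equation}\label{eqn:chain}
(\Gamma g_k)^2\le2\sum_{I,\beta}(\fd_Iu_\beta)^2\le2g_{k+1}^2\qquad\mu\text{-a.e.}
\end{equation}

Fix a point $x$ at which $g_d(x)\le1$ and \eqref{eqn:chain} holds for all $k<d$, and put $a=F(x)$. If $a=0$, then $\Gamma F(x)=0$ because $F\ge0$. Otherwise choose $k<d$ with $g_k(x)=a^{d-k}$. For every $y\in S$ with $F(y)<a$ we have $g_k(y)\le F(y)^{d-k}\le a^{d-k-1}F(y)$, and so
\[
a^{d-k-1}\big(F(x)-F(y)\big)\le g_k(x)-g_k(y).
\]
Only such points $y$ contribute to $\Gamma F(x)$. Therefore
\[
a^{d-k-1}\,\Gamma F(x)\le\Gamma g_k(x)\le\sqrt2\,g_{k+1}(x)\le\sqrt2\,a^{d-k-1}.
\]
The last step uses the definition of $F$ if $k+1<d$, and $g_d(x)\le1$ if $k+1=d$.
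\end{proof}

Next we recall Herbst's argument, in the version of \cite{AMS94}.

\begin{proposition}\label{prop:Herbst}
Assume \eqref{eqn:mLSI}. If $u\ge0$ is bounded and $\Gamma u\le\sqrt2$ almost everywhere, then
\[
\log\IE_\mu e^{\lambda u^2}\le\frac{\IE_\mu u^2}{\lambda^{-1}-4\sigma^2}\qquad\text{for }0<\lambda<\frac1{4\sigma^2}.
\]
\end{proposition}

\begin{proof}
Let $\psi(\lambda)=\log\IE_\mu e^{\lambda u^2}$. By \eqref{eqn:convex}, $(\Gamma(\lambda u^2))^2\le8\lambda^2u^2$. Applying \eqref{eqn:mLSI} to $\lambda u^2$ and dividing by $e^{\psi(\lambda)}$ gives $\lambda\psi'-\psi\le4\sigma^2\lambda^2\psi'$. This says that $(\lambda^{-1}-4\sigma^2)\psi(\lambda)$ is nonincreasing, and its limit as $\lambda\downarrow0$ is $\psi'(0)=\IE_\mu u^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eqn:cond} we have $\norm{g_k}_2\le\sigma^{d-k}$ for $1\le k\le d$, and by \eqref{eqn:PI} the same holds for $k=0$. Since $r^{1/j}\le1+r$ for $r\ge0$ and $j\ge1$,
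\begin{equation}\label{eqn:second}
\frac{\IE_\mu F^2}{2\sigma^2}=\IE_\mu\max_{0\le k<d}\Big(\frac{g_k^2}{(2\sigma^2)^{d-k}}\Big)^{1/(d-k)}\le1+\sum_{k=0}^{d-1}2^{-(d-k)}\le2.
\end{equation}
By Lemma \ref{lem:Lipschitz}, Proposition \ref{prop:Herbst} applies to the bounded function $F$. With $\lambda=1/(10\sigma^2)$ it yields
\[
\log\IE_\mu e^{\lambda\abs{f-\IE_\mu f}^{2/d}}\le\log\IE_\mu e^{\lambda F^2}\le\frac{4\sigma^2}{10\sigma^2-4\sigma^2}=\frac23<\log2.\qedhere
\]
\end{proof}

\begin{rem*}
Theorem \ref{thm:main} and Corollary \ref{cor:multilevel} hold with the same constants if \eqref{eqn:LSI} is replaced by the weaker assumption \eqref{eqn:mLSI}, since the proofs use nothing else. R.~Adamczak, B.~Polaczyk and M.~Strzelecki \cite{APS22} obtained concentration of every order from the Dirichlet form version of the modified inequality, by way of Beckner inequalities and moment estimates.
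\end{rem*}

\section{Applications}\label{sec:appl}

\subsection{Ising model}
Here one only has to know that the hypothesis of Theorem \ref{thm:main} is satisfied, and we quote this fact. By \cite[Proposition 1.1]{GSS19}, which rests on a tensorization theorem of K.~Marton \cite{Ma15}, the measure $q^n$ in Corollary \ref{cor:Ising} satisfies \eqref{eqn:LSI} with some $\sigma^2$ depending only on $\alpha$ and $\widetilde\alpha$.

\begin{proof}[Proof of Corollary \ref{cor:Ising}]
We may enlarge $\sigma$ so that $\sigma\ge1$. Then \eqref{eqn:cond} holds, and Theorem \ref{thm:main} gives the claim with $c=1/(10\sigma^2)$.
\end{proof}

\subsection{Multilevel tail bounds}
To separate the levels, we normalize $f$ according to the size of the deviation.

\begin{proof}[Proof of Corollary \ref{cor:multilevel}]
Let $s=\min_{1\le k\le d}(t/(4^da_k))^{1/k}$, so that the asserted bound is $2\exp(-s^2/(2\sigma^2))$. If $s<\sigma$, this exceeds $1$. If $s=\infty$, then $f$ is almost surely constant by \eqref{eqn:PI}. So let $\sigma\le s<\infty$, and define $g_k$ and $F$ by \eqref{eqn:F} for the function $(4s)^df/t$.

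By the choice of $s$ we have $\norm{g_d}_\infty\le1$ and $\norm{g_k}_2\le s^{d-k}$ for $1\le k\le d$. By \eqref{eqn:PI}, also $\norm{g_0}_2\le\sigma s^{d-1}\le s^d$. The computation \eqref{eqn:second} with $s$ in place of $\sigma$ gives $\IE_\mu F^2\le4s^2$. Markov's inequality, Lemma \ref{lem:Lipschitz} and Proposition \ref{prop:Herbst} with $\lambda=1/(8\sigma^2)$ now yield
\[
\mu\big(\abs{f-\IE_\mu f}\ge t\big)\le\mu(F\ge4s)\le\exp\Big(-\frac{16s^2}{8\sigma^2}+\frac{4s^2}{4\sigma^2}\Big)=e^{-s^2/\sigma^2}.\qedhere
\]
\end{proof}

\subsection{Random permutations}
Let $\mu$ be the uniform distribution on the permutations of $\{1,\ldots,n\}$, regarded as points of $\{1,\ldots,n\}^n$, and let $\cI$ consist of all pairs. If $\tau_{ij}$ exchanges the $i$-th and the $j$-th entry, then $(\Gamma u)^2=\frac12\sum_{i<j}(u-u\circ\tau_{ij})_+^2$. The modified logarithmic Sobolev inequality for random transpositions, in the form given in \cite[Section 1.2]{SS21}, reads
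\[
\Ent_\mu(e^u)\le\frac2n\IE_\mu\Big[e^u\sum_{i<j}(u-u\circ\tau_{ij})_+^2\Big].
\]
This is \eqref{eqn:mLSI} with $\sigma^2=8/n$. By the remark at the end of Section \ref{sec:proof}, the bounds of Theorem \ref{thm:main} and Corollary \ref{cor:multilevel} hold with this value of $\sigma^2$. As in \cite{APS22}, this saves a factor $\log n$ compared with the logarithmic Sobolev constant used in \cite[Section 3.2]{GSS19}.

\end{document}
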